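\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sqf}{sqf}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{q}{Question}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Ex{\mathbb{E}}
\def\N{\mathcal{N}}
\def\ran{r_{\mathrm{an}}}
\newcommand{\leg}[2]{\genfrac(){}{}{#1}{#2}}

\title[Twists of small analytic rank at least $2$]{Twists of analytic rank $2$ or $4$ under a zero-density hypothesis at bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

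\begin{abstract}
Naccarato recently proved that every elliptic curve over $\Q$ has infinitely many quadratic twists of analytic rank $2$ or $4$, assuming the Riemann Hypothesis for all of its twists. We weaken this assumption in three ways: nothing is required of the zeros above height $100$, the remaining zeros need only be within $1/\log D$ of the critical line, and $O(D^{1/3-\epsilon})$ of the twists with $|d|\le D$ may violate even this. We then obtain $D^{1/2-\epsilon}$ twists of analytic rank $2$ or $4$. To get a bounded analytic rank of at least $2$, any positive height and any exceptional exponent below $1/2$ suffice. For odd analytic rank at least $3$, we lower Naccarato's upper bound from $17$ to $7$ for congruent number curves, and to $5$ for quartic twists.
\end{abstract}

\maketitle

\section{Curves of rank at least two: an overview}

Let $E/\Q$ be an elliptic curve of conductor $N_E$. We write $r(E)$ for the rank of $E(\Q)$, $\ran(E)$ for the order of $L(E,s)$ at the central point $s=1$, and $\omega(E)=(-1)^{\ran(E)}$ for the root number. The Birch--Swinnerton-Dyer conjecture asserts that the two ranks agree. By Gross--Zagier and Kolyvagin \cite{gz,kol}, they do agree when $\ran(E)\le1$.

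\subsection{The analytic rank}

The theorem just quoted gives lower bounds for $\ran$. One point of infinite order and root number $+1$ force $\ran\ge2$, while two independent points and root number $-1$ force $\ran\ge3$. Upper bounds for such curves come from the explicit formula, in which one discards the noncentral zeros by positivity. The Riemann Hypothesis is needed at this step, since a single zero off the critical line can contribute a negative term as large as a power of the conductor.

Assuming the Riemann Hypothesis for all the quadratic twists of $E$, Naccarato \cite[Theorem 1]{nac} showed that infinitely many of them have analytic rank $2$ or $4$. For $E:y^2=x^3-x$ he also found infinitely many twists of odd analytic rank between $3$ and $17$ \cite[Theorem 2]{nac}.

\subsection{The algebraic rank}

Here descent supplies unconditional upper bounds, and more is known. Zywina \cite{zyw} proved that $r(E)=2$ for infinitely many $E/\Q$. Achenjang and Woo \cite{aw} obtained the same inside certain quadratic twist families. These results give no upper bound for the analytic rank.

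\subsection{Main results}

We are concerned with the following problem.

\begin{q}
How much of the Riemann Hypothesis is needed to produce infinitely many twists of small analytic rank at least $2$?
\end{q}

For $D\ge3$ and $H>0$, put
\[
\mathcal R(D;H)=\Big\{s:\ \Re s\ge1+\frac1{\log D},\ |\Im s|\le H\Big\}.
\]
Let $\N_E(D;H)$ be the number of squarefree $d$ with $|d|\le D$ for which the $L$-function of the twist $E^d$ has a zero in $\mathcal R(D;H)$. The Riemann Hypothesis for the twists says that $\N_E(D;H)=0$ for all $D$ and $H$. Our main result therefore contains \cite[Theorem 1]{nac}.

\begin{teo}\label{main}
Let $E/\Q$ be an elliptic curve, and suppose that $\N_E(D;100)\ll D^\alpha$ for some $\alpha<1/3$. Then, for every $\epsilon>0$ and all large $D$,
\[
\#\{d\text{ squarefree}:\ |d|\le D,\ \ran(E^d)\in\{2,4\}\}\gg D^{1/2-\epsilon}.
\]
\end{teo}

The exponent $1/2$ is the one Gouv\^ea and Mazur \cite{gm} obtained for twists of even analytic rank at least $2$, with no upper bound on the rank. If we allow a larger rank, the exceptional set may be almost as large as their whole family, and the height may be as small as we like. This takes the form of an unconditional inequality.

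\begin{teo}\label{uncond}
For every $H>0$ there is a constant $C(H)$ such that, for every elliptic curve $E/\Q$, every $\epsilon>0$ and all large $D$,
\[
\#\{d\text{ squarefree}:\ |d|\le D,\ 2\le\ran(E^d)\le C(H)\}+\N_E(D;H)\gg D^{1/2-\epsilon}.
\]
One can take $C(100)=8$.
\end{teo}

For root number $-1$ we improve the conclusion of \cite[Theorem 2]{nac} as well as its hypothesis.

\begin{teo}\label{odd}
Let $\epsilon>0$ and let $D$ be large.
\begin{enumerate}[\upshape(a)]
\item Let $E/\Q$ have full rational $2$-torsion, for instance $E:y^2=x^3-x$. If $\N_E(D;100)\ll D^\alpha$ for some $\alpha<1/5$, then $\ran(E^d)\in\{3,5,7\}$ for $\gg D^{1/3-\epsilon}$ squarefree $d$ with $|d|\le D$.
\item Consider the curves $y^2=x^3-dx$ with $1\le d\le D$ fourth-power-free. If the number of those whose $L$-function has a zero in $\mathcal R(D;100)$ is $O(D^{1/4})$, then $\gg D^{1/2-\epsilon}$ of them have analytic rank $3$ or $5$.
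\end{enumerate}
In both parts, the hypothesis is understood to hold for all $D\ge3$.
\end{teo}

One would most like to show, unconditionally, that every $E$ has infinitely many twists of analytic rank exactly $2$. We do not prove this. The hypothesis of Theorem \ref{main} remains unproved, and we cannot exclude the value $4$ even under the Riemann Hypothesis. With $T^2$ twists and primes up to $T^\theta$, the method bounds the average rank by at best $8/\theta+3/2$. Excluding $4$ in this way would require $\theta>16/5$, whereas Poisson summation gives only $\theta<2$.

\subsection{Notation and conventions}

We write $\xi=(u,v)$ and $\xi^\perp=(v,-u)$, and $|\xi|$ is the Euclidean norm. The \emph{direction} of $\xi\in\Z^2\setminus\{0\}$ is its image in $\mathbb P^1(\Q)$. The signed squarefree part of $k$ is $\sqf(k)$, and $\chi_d$ is the primitive character attached to $\Q(\sqrt d)$. We put $e_k(x)=e^{2\pi ix/k}$ and $\widehat W(y)=\int W(x)e^{-2\pi ix\cdot y}dx$. Ramanujan's sum is $c_q$, and $\Ex$ denotes expectation. Implied constants may depend on $E$, $\epsilon$, $\alpha$ and $H$.

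\section{Ranks in twist families}

\subsection{Basics of twists}

If $E$ is given by $y^2=f(x)$ with $f\in\Z[x]$ a monic cubic, then $E^d$ is the curve $dy^2=f(x)$. We have $N_{E^d}\ll d^2$, and $a_p(E^d)=a_p(E)\leg dp$ for $p\nmid2dN_E$. If $d\equiv1\pmod4$ is squarefree and coprime to $N_E$, then
\begin{equation}\label{eq:sign}
\omega(E^d)=\chi_d(-N_E)\,\omega(E).
\end{equation}

\subsection{Known results}

Under the Riemann Hypothesis, Goldfeld \cite{gold} bounded the average analytic rank of the twists of $E$, and Heath-Brown \cite{hb} lowered the bound to $3/2$. Recent preprints of OpenAI \cite{oa1,oa2} give unconditional proofs that analytic ranks $0$ and $1$ each have density $1/2$ and that the mean is $1/2$; see also Burungale--Tian \cite{bt}. Such statements say nothing about a set of about $D^{1/2}$ twists, which is the size of the known families with $\ran\ge2$. These families go back to Gouv\^ea and Mazur \cite{gm}, and their average rank was bounded from below by Le Boudec \cite{leb} and Petit \cite{pet}.

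We will use two large sieve inequalities. The first is \cite[Corollary 2]{hbls}. The second is the main theorem of \cite{young}, in its form for rational numbers ordered by height.

\begin{thm}[Heath-Brown]\label{hbls}
For complex numbers $c_k$, with $\chi$ running over the real primitive characters of conductor at most $Q$,
\[
\sum_\chi\Big|\sum_{k\le N}c_k\chi(k)\Big|^2\ll(QN)^\epsilon(Q+N)\sum_{k_1k_2=\square}|c_{k_1}c_{k_2}|.
\]
\end{thm}

\begin{thm}[Young]\label{yls}
For complex numbers $c_{u,v}$ indexed by the coprime positive integers $u,v$ with $uv\le N$, and with $\chi$ running over all primitive characters of conductor at most $Q$,
\[
\sum_\chi\Big|\sum_{u,v}c_{u,v}\chi(v)\overline\chi(u)\Big|^2\ll(QN)^\epsilon(Q^2+N)\sum_{u,v}|c_{u,v}|^2.
\]
\end{thm}

\subsection{Three subfamilies with positive rank}

Each of our families consists of a binary form $F$ of even degree $n$ without repeated factors, a curve $E_\xi$ for each $\xi\in\Z^2$ with $F(\xi)\ne0$, and an integer $g$.

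\begin{enumerate}[(I)]
\item $E:y^2=x^3+ax+b$ is arbitrary, $F=u(v^3+au^2v+bu^3)$, $E_\xi=E^{F(\xi)}$, and $(n,g)=(4,1)$.
\item $E:y^2=x^3+ax^2+bx$ with $b>0$ and $a^2>4b$,
\[
F=-ab(v^2+b^2u^2)\big((v^2+b^2u^2)^2-a^2bu^2v^2\big),
\]
$E_\xi=E^{F(\xi)}$, and $(n,g)=(6,2)$.
\item $F=u^4+v^4$, $E_\xi:y^2=x^3-F(\xi)x$, and $(n,g)=(4,2)$.
\end{enumerate}

Here $a,b\in\Z$. Family (I) is that of \cite{gm}, family (II) is due to Rubin and Silverberg \cite[Corollary 3.3]{rs}, and family (III) appears in \cite{ikn}. A curve with full rational $2$-torsion takes the form (II) once the smallest root of its cubic is moved to $0$.

Let $d(\xi)$ be the squarefree part of $F(\xi)$ in cases (I) and (II), and its fourth-power-free part in case (III). The curve $E_\xi$ depends only on $d(\xi)$, which depends only on the direction of $\xi$. In all cases $N_{E_\xi}\ll F(\xi)^2$. Fix $C_F\ge1$ with $|F(\xi)|\le C_F|\xi|^n$.

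\begin{lem}\label{fam}
There are a primitive $\xi_0\in\Z^2$, an integer $q\ge1$ and a nonempty open cone $\mathcal C\subset\R^2$ on which $F\ne0$, with the following property. Put
\[
I=\{\xi\in\Z^2:\ \xi\equiv c\,\xi_0\ (\mathrm{mod}\ q)\text{ for some $c$ coprime to }q\}.
\]
Then, for all $\xi\in I\cap\mathcal C$ outside finitely many directions,
\[
\ran(E_\xi)\ge g+1\quad\text{and}\quad\ran(E_\xi)\equiv g+1\pmod2.
\]
The same holds with $q$ replaced by any multiple.
\end{lem}

\begin{proof}
We first show that $E_{(1,t)}$ has rank at least $g$ over $\Q(t)$. In case (I) it has the point $(t,1)$, and in case (II) the points
\begin{equation}\label{eq:points}
\Big(-\frac{t^2+b^2}{ab},\frac1{a^2b^2}\Big),\qquad\Big(-\frac{b(t^2+b^2)}{at^2},\frac b{a^2t^3}\Big).
\end{equation}
These have infinite order because their abscissae are nonconstant. In case (III) we have $(-1,t^2)$ and $(-t^2,t)$. At $t=1$ both become the point $(-1,1)$ of $y^2=x^3-2x$, which has infinite order since its double is not integral. In cases (II) and (III), the substitution $t\mapsto-t$ fixes the first point and negates the second, so the points are independent.

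By Silverman's specialization theorem \cite[Theorem C]{sil}, $r(E_\xi)\ge g$ outside finitely many directions. As $g\le2$, \cite{gz,kol} then give $\ran(E_\xi)\ge g$. It remains to arrange that $\omega(E_\xi)=(-1)^{g+1}$.

In cases (I) and (II), take any primitive $\xi_0$ with $F(\xi_0)\ne0$, put $A=E_{\xi_0}$, and let $8N_AF(\xi_0)$ divide $q$. For $\xi\in I$, the integer $k=F(\xi)/F(\xi_0)$ is the square of a unit modulo $8N_A$. Hence \eqref{eq:sign} gives $\omega(E_\xi)=\operatorname{sgn}(k)\,\omega(A)$. The form $F$ has a simple real linear factor, so it takes both signs, and we choose $\mathcal C$ accordingly.

In case (III), take $\xi_0=(1,1)$ and let $32\mid q$. For $\xi\in I$ we have $F(\xi)/2\equiv1\pmod{16}$, so $E_\xi$ is isomorphic over $\Q_2$ to $A:y^2=x^3-2x$. An odd prime $p$ of bad reduction divides a sum of two coprime fourth powers, so $p\equiv1\pmod8$. The local root number at $p$ is $\leg{-1}p$ or $\leg{-2}p$ \cite[Proposition 2]{roh}, and both equal $1$. Thus $\omega(E_\xi)=\omega(A)$, which is $-1$ \cite{bs}.
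\end{proof}

We shrink $\mathcal C$ so that it lies in an open quadrant. We also take $q$ divisible by $6$, by the discriminant of $F$ and, in cases (I) and (II), by that of $E$.

\begin{lem}\label{mult}
Uniformly in $d$ and $Y\ge1$, there are $O(Y^\epsilon)$ primitive $\xi$ with $|\xi|\le Y$ and $d(\xi)=d$.
\end{lem}

\begin{proof}
This is a standard packing argument. It suffices to count the primitive $\xi$ with $\sqf F(\xi)=d$, and we may assume $|d|\le C_FY^n$.

In each case there are an elliptic curve $A:y^2=f_A(x)$ and a nonconstant $x(t)\in\Q(t)$ such that $f_A(x(t))/F(1,t)$ is a square in $\Q(t)$. In cases (I) and (II) we take $A=E$ and use the points above. In case (III) we take $f_A=x^3-4x$ and $x(t)=t^2+t^{-2}$. Apart from $O(1)$ directions, the $\xi$ being counted therefore map, $O(1)$ to one, to points of $A^d(\Q)$ whose abscissa has logarithmic height $O(\log2Y)$.

The canonical height on $A^d$ is half the height of the abscissa, up to an error $O(1)$ independent of $d$, because it can be computed on $A(\overline\Q)$. If a nontorsion point has abscissa $v/u$, then $d$ divides the nonzero integer $u^4f_A(v/u)$. So for large $|d|$ its canonical height is at least $\frac1{10}\log|d|$. The torsion has order at most $16$, and $2$-descent gives $r(A^d)\ll\log|d|/\log\log|d|$.

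Put $y=\log 2Y/\log|d|\gg1$. Packing balls in the Mordell--Weil lattice bounds the number of points by $16(1+O(\sqrt y))^{r(A^d)}$. The logarithm of the second factor is
\[
\ll\frac{\log(2+y)}{y}\cdot\frac{\log2Y}{\log\log|d|}\ll\frac{\log 2Y}{\log\log|d|}.
\]
This proves the claim for $|d|\ge d_0(\epsilon)$. For each of the remaining $d$, the number of points is at most a power of $\log 3Y$.
\end{proof}

For $p\nmid q$, put $a_p(\xi)=a_p(E_\xi)$ if $p\nmid F(\xi)$, and $a_p(\xi)=0$ otherwise. This is a function on $\F_p^2$ which vanishes at $0$ and is invariant under $\F_p^\times$. Define
\[
S_p=\sum_{\xi\in\mathbb P^1(\F_p)}a_p(\xi),\qquad S'_p=\sum_{\xi\in\mathbb P^1(\F_p)}a_p(\xi)^2.
\]
From now on, sums involving $a_p(\xi)$, $S_p$ or $S_p'$ run over primes $p\nmid q$.

\begin{lem}\label{local}
As $x\to\infty$,
\[
\sum_{p\le x}\frac{|S_p|\log p}{p^2}\le(g+o(1))\log x,\qquad\sum_{p\le x}\frac{S'_p\log p}{p^3}=(1+o(1))\log x.
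\]
\end{lem}

\begin{proof}
In cases (I) and (II), the curve $y^2=F(1,t)$ has genus $g$ and its Jacobian is isogenous over $\Q$ to $E^g$. For (II), this holds because the points \eqref{eq:points} define two independent maps to $E$. Counting points on this curve gives $S_p=-g\,a_p(E)^2$. Also $S'_p=(p+O(1))a_p(E)^2$. Both claims follow from the Rankin--Selberg estimate $\sum_{p\le x}a_p(E)^2p^{-2}\log p\sim\log x$.

In case (III), $a_p(\xi)=0$ for $p\equiv3\pmod4$. For $p\equiv1\pmod4$ we have $a_p(\xi)=2\Re\big(\pi_p\chi(F(\xi))\big)$, with $\chi$ a quartic character and $|\pi_p|=\sqrt p$ \cite[Ch.~18, \S4]{ir}. In terms of Jacobi sums,
\[
1+\sum_{t\in\F_p}\chi(1+t^4)=\chi(-1)J(\chi,\chi)+J(\chi^2,\chi),
\]
so $|S_p|\le4p$. The corresponding sum for $\chi^2$ is $O(\sqrt p)$, so $S'_p=2p^2+O(p^{3/2})$. We conclude by Mertens' theorem for the primes $p\equiv1\pmod4$.
\end{proof}

\section{Outline of the method and a first case}

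As in \cite{nac}, we average the explicit formula over $\xi$ and apply Poisson summation in both variables. That argument uses the Riemann Hypothesis twice: to discard the noncentral zeros, and to bound the prime sums on the dual side.

We remove the high zeros from the first step by smoothing the test function, and from the second by averaging the size of $\xi$ against the same smoothing kernel. The twists with low zeros off the line are controlled by the large sieve. Theorem \ref{uncond} needs only the first smoothing, so we prove it in this section.

\subsection{Averages}

Fix a smooth $W\ge0$ with compact support in $\{x\in\mathcal C:|x|<1\}$ and $\int W=q^2/\varphi(q)$. For a function $R$ on $I\cap\mathcal C$ and $Y\ge1$, set
\[
\avg_YR=Y^{-2}\sum_{\xi\in I}W(\xi/Y)R(\xi).
\]
Poisson summation gives $\avg_Y1=1+O(Y^{-10})$. The following remark lets us pass between vectors and directions.

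\begin{lem}\label{dir}
A set of $M$ primitive vectors has $O(Y\sqrt M)$ nonzero integer multiples of norm at most $Y$.
\end{lem}

\begin{proof}
A vector $\xi$ has at most $2Y/|\xi|$ such multiples. The sum of $1/|\xi|$ over $M$ distinct nonzero lattice points is $O(\sqrt M)$.
\end{proof}

The next identity, and the use of a congruence set invariant under scaling, come from \cite[\S4]{nac}, where the case $k=\leg Fp$ is treated.

\begin{lem}\label{poisson}
Let $p\nmid q$. Let $k:\F_p^2\to\R$ be invariant under $\F_p^\times$, with $k(0)=0$, and put $S=\sum_{\mathbb P^1(\F_p)}k$. Then
\[
\avg_Yk=\frac Sp\avg_Y1+O\Big(\frac{|S|}{p^2}\Big)+\frac1{q^2p}\sum_{\eta\in\Z^2\setminus\{0\}}c_q(\eta\cdot\xi_0)\,k(\eta^\perp)\,\widehat W\Big(\frac{Y\eta}{qp}\Big).
\]
The last term is $O(pY^{-2}\max|k|)$.
\end{lem}

\begin{proof}
Summing along the lines through the origin gives
\[
\sum_{\xi\bmod p}k(\xi)e_p(\eta\cdot\xi)=p\,k(\eta^\perp)-S+pS\,\mathbf 1_{\eta\equiv0}.
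\]
Hence $k=S/p-S\,\mathbf 1_{\xi\equiv0}+k_0$, where $k_0$ has finite Fourier transform $p\,k(\eta^\perp)$. As $W$ vanishes near $0$, the average of $\mathbf 1_{\xi\equiv0}$ is $O(p^{-2})$.

Now apply Poisson summation modulo $qp$ to $\mathbf 1_Ik_0$. The finite Fourier transform of $\mathbf 1_I$ modulo $q$ is $c_q(\eta\cdot\xi_0)$. Both transforms are unchanged when $\eta$ is multiplied by a unit, so the transform modulo $qp$ is their product. This gives the formula. The final bound follows from $\sum_{\eta\ne0}|\widehat W(\lambda\eta)|\ll\lambda^{-2}$.
\end{proof}

\subsection{The explicit formula}\label{sec:ef}

Let $T$ be large, let $0<\theta<2$ be fixed, and let $T^n\le D\le T^7$. Put
\[
\ell=\theta\log T,\qquad\nu=1/\log D,
\]
and let $m$ be the even integer in $[\ell/2,\ell/2+2)$. Let $Z$ be the sum of $m$ independent random variables, each uniform on $[-\frac1{18},\frac1{18}]$, and put
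\[
K(s)=\Ex\,e^{sZ}=\Big(\frac{\sinh(s/18)}{s/18}\Big)^m,\qquad X=e^{\ell+m/18}\asymp T^{37\theta/36}.
\]
For real $t$,
\begin{equation}\label{K0}
0\le K(it)\le1,\qquad1-K(it)\ll\ell t^2.
\end{equation}
Since $\sinh y/y\le e^{y^2/6}$ for real $y$, we have
\begin{equation}\label{K1}
|K(s)|\le K(1)\ll e^{\ell/3888}\le T^{0.001}\qquad(|\Re s|\le1).
\end{equation}
Since $|\sinh z|\le\cosh\Re z$ and $49.5/18>2.74\cosh(1/18)$, we have
\begin{equation}\label{K2}
|K(s)|\le2.74^{-m}\qquad(|\Re s|\le1,\ |\Im s|\ge49.5).
\end{equation}
Finally, $\log2.74>1.0079$ gives
\begin{equation}\label{K3}
e^{\ell/2}\,2.74^{-m}K(1)\ll e^{-\ell/300}.
\end{equation}

With $\Delta(x)=\max(0,1-|x|)$, define
\[
h_0(x)=\frac{\Delta(x/\ell)}{\cosh\nu x},\qquad h(x)=\frac{\Ex\,\Delta((x-Z)/\ell)}{\cosh\nu x},\qquad\Phi(s)=\int_\R h(x)e^{sx}dx.
\]
Our test function is $h$. It is even and supported in $|x|\le\log X$. Division by $\cosh$ is Odlyzko's device; see \cite{poi,mes}. High convolution powers are familiar from work on the least prime in a Chebotarev class; see for example \cite{tz}.

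\begin{lem}\label{test}
The following hold.
\begin{enumerate}[\upshape(a)]
\item $|h|\le1$ and $h=h_0+O(\ell^{-1/2})$. Moreover $\ell\gg\Phi(0)\ge\big(1-\frac{\theta^2}{12n^2}-o(1)\big)\ell$.
\item $\Re\Phi(s)\ge0$ for $|\Re s|\le\nu$.
\item $\Phi(s)\ll e^{-\ell/400}|s|^{-2}$ for $|\Re s|\le\frac12+\frac1\ell$ and $|\Im s|\ge50$.
\item $\int_\R|\Phi(it)|\log(2+|t|)\,dt\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
The transform of $h(x)\cosh\nu x$ is
\begin{equation}\label{Phi1}
\Phi_1(s)=\ell\Big(\frac{\sinh(\ell s/2)}{\ell s/2}\Big)^2K(s)\ll e^{\ell|\Re s|}\min\Big(\ell,\frac1{\ell|s|^2}\Big)|K(s)|.
\end{equation}
By Fourier inversion and \eqref{K0}, we have $|h|\le1$ and
\[
|h-h_0|\ll\int_\R\min(1,\ell^{-1}t^{-2})\,dt\ll\ell^{-1/2}.
\]
So $\Phi(0)=\int h_0+O(\sqrt\ell)$. From $1/\cosh y\ge1-y^2/2$ we get $\int h_0\ge\ell(1-\nu^2\ell^2/12)$, and $\nu\ell\le\theta/n$. This proves (a).

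We have $\Re\Phi(\pm\nu+it)=\Phi_1(it)\ge0$, and $\Phi$ tends to $0$ at infinity in the strip. The minimum principle gives (b).

Next, $1/\cosh\nu x=\int\varrho(y)e^{ixy}dy$ for the probability density $\varrho(y)=1/(2\nu\cosh(\pi y/2\nu))$. Hence
\[
\Phi(s)=\int_\R\Phi_1(s+iy)\varrho(y)\,dy.
\]
Together with \eqref{Phi1}, this gives (d). For (c), the range $|y|\le1/2$ contributes $\ll\ell e^{\ell/2}2.74^{-m}|s|^{-2}$ by \eqref{K2}, which is acceptable by \eqref{K3}. The remaining range contributes
\[
\ll\frac{\ell e^{\ell/2}K(1)}{|s|^2}\int_{|y|>1/2}(1+y^2)\varrho(y)\,dy\ll\frac{T^2D^{-\pi/4}}{|s|^2}\ll\frac1{T|s|^2}.\qedhere
\]
\end{proof}

Put $\Omega(\xi)=\sum_\rho\Phi(\rho-1)$, where $\rho$ runs with multiplicity over the nontrivial zeros of $L(E_\xi,s)$. This is a real number. Put also
\[
U_1(\xi,t)=-\sum_p\frac{a_p(\xi)\log p}{p^{1-it}}h(\log p),\qquad U_2(\xi)=\sum_p\frac{(2p-a_p(\xi)^2)\log p}{p^2}h(2\log p).
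\]
We shall repeatedly use the bound
\begin{equation}\label{divisors}
\sum_{p\mid k}\frac{\log p}{\sqrt p}\ll\sqrt{\log2|k|}\qquad(k\ne0),
\end{equation}
which follows by splitting the sum at $p=\log2|k|$.

\begin{prop}\label{ef}
Let $|\xi|\le T^2$ and $F(\xi)\ne0$. Then
\begin{equation}\label{eq:ef}
\Omega(\xi)=h(0)\log N_{E_\xi}+2U_1(\xi,0)+2U_2(\xi)+O(\sqrt\ell),
\end{equation}
and in particular $\Omega(\xi)\ll\ell+|U_1(\xi,0)|$. If $L(E_\xi,s)$ has no zero in $\mathcal R(D;100)$, then
\begin{equation}\label{eq:pos}
\ran(E_\xi)\,\Phi(0)\le\Omega(\xi)+O(1).
\end{equation}
\end{prop}

\begin{proof}
Write $-\frac{L'}L(E_\xi,s)=\sum b(p^j)p^{-js}\log p$, so that $|b(p^j)|\le2p^{j/2}$. The explicit formula \cite{mes}, which is unconditional, reads
\[
\Omega(\xi)=h(0)\log\frac{N_{E_\xi}}{4\pi^2}-2\sum_{p,j}\frac{b(p^j)\log p}{p^j}h(j\log p)+\frac1\pi\int_\R\frac{\Gamma'}\Gamma(1+it)\Phi(it)\,dt.
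\]
The integral is $O(1)$ by Lemma \ref{test}(d), and the terms with $j\ge3$ also give $O(1)$. For $p\nmid qF(\xi)$ we have $b(p)=a_p(\xi)$ and $b(p^2)=a_p(\xi)^2-2p$. The other primes are covered by \eqref{divisors}. This proves \eqref{eq:ef}.

If there is no zero in $\mathcal R(D;100)$, then by the functional equation the zeros with $|\Im\rho|\le100$ satisfy $|\Re\rho-1|\le\nu$. By Lemma \ref{test}(b) they contribute at least $\ran(E_\xi)\Phi(0)$. The other zeros satisfy $|\Re\rho-1|\le1/2$ and $\sum|\Im\rho|^{-2}\ll\ell$, so they contribute $O(1)$ by Lemma \ref{test}(c).
\end{proof}

\begin{lem}\label{mean}
Uniformly for $T^{0.9}\le Y\le T^{1.1}$,
\[
\avg_Y\Omega\le2n\log Y+\big(g+\tfrac12\big)\Phi(0)-2\mathcal D(Y)+o(\ell),
\]
where
\[
\mathcal D(Y)=\frac1{q^2}\sum_{\eta\ne0}c_q(\eta\cdot\xi_0)\sum_p\frac{a_p(\eta^\perp)\log p}{p^2}h(\log p)\,\widehat W\Big(\frac{Y\eta}{qp}\Big).
\]
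\end{lem}

\begin{proof}
We average \eqref{eq:ef}. The conductor term is at most $2n\log Y+O(1)$. Lemma \ref{poisson} with $k=a_p$ gives
\[
\avg_YU_1(\cdot,0)+\mathcal D(Y)=-\sum_p\frac{S_p\log p}{p^2}h(\log p)+O(1).
\]
Replacing $h$ by $h_0$ costs $O(\sqrt\ell)$. As $h_0$ is nonincreasing on $[0,\infty)$, Lemma \ref{local} and partial summation bound the right side by $g\int_0^\infty h_0+o(\ell)=\frac g2\Phi(0)+o(\ell)$.

Lemma \ref{poisson} with $k=a_p^2/p$ gives $\avg_Yk=S'_p/p^2+O(1/p+p/Y^2)$. Only primes $p\le X^{1/2}\le T^{1.1}$ occur in $U_2$, so these errors contribute $O(1)$. By Lemma \ref{local} again,
\[
\avg_YU_2=\int_0^\infty h_0(2y)\,dy+o(\ell)=\tfrac14\Phi(0)+o(\ell).\qedhere
\]
\end{proof}

\subsection{The case of short prime sums}

\begin{proof}[Proof of Theorem \ref{uncond}]
We use family (I), and define $T$ by $D=C_FT^4$.

Suppose first that $H=100$, and take $\theta=0.96$. Then $X\le T^{0.99}$, so $\mathcal D(T)=o(1)$ by the rapid decay of $\widehat W$. Lemma \ref{test}(a) gives $\Phi(0)\ge0.955\log T$ for large $T$. By Lemma \ref{mean},
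\[
\avg_T\Omega\le9.88\,\Phi(0).
\]
Let $G$ be the set of $\xi\in I\cap\mathcal C$ with $|\xi|\le T$ and $\Omega(\xi)\le9.9\,\Phi(0)$. The function $9.9\,\Phi(0)-\Omega$ has average $\gg\ell$ and is negative outside $G$. Hence Proposition \ref{ef} gives
\begin{equation}\label{eq:lower}
\sum_{\xi\in G}\big(\ell+|U_1(\xi,0)|\big)\gg T^2.
\end{equation}

We next bound $U_1$ in mean square. For $p\nmid quv$ we have $a_p(\xi)=a_p(E)\leg{f(v\bar u)}p$. On $\F_p^\times$, expand $\leg{f(x)}p=\sum_\chi\gamma_\chi\chi(x)$. Then $\sum|\gamma_\chi|^2\le1$, and the coefficient of the principal character is $O(p^{-1/2})$ by Hasse's bound. The principal characters and the primes dividing $uv$ contribute $O(\ell)$ to $U_1(\xi,0)$. What remains has the form $\sum_\chi\beta_\chi\chi(v)\overline\chi(u)$, over primitive characters of conductor at most $X$, with $\sum|\beta_\chi|^2\ll\ell^2$. The signs of $u$ and $v$ are constant on $\mathcal C$. The dual form of Theorem \ref{yls} therefore gives, for $Y\le T$,
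\[
\sum_{\substack{\xi\in\mathcal C\text{ primitive}\\|\xi|\le Y}}\big(\ell+|U_1(\xi,0)|\big)^2\ll T^\epsilon(Y^2+X^2).
\]

Let $M$ be the number of directions occurring in $G$. By \eqref{divisors}, replacing $\xi$ by the underlying primitive vector changes $U_1$ by $O(\sqrt\ell)$. We sort these primitive vectors by their dyadic size $Y$ and apply Cauchy's inequality to \eqref{eq:lower}. This gives
\[
T^2\ll T^\epsilon\sum_{Y\le T\text{ dyadic}}\frac TY\min(M,Y^2)^{1/2}(Y+X)\ll T^{1+2\epsilon}(M^{1/2}+X).
\]
Thus $M\gg T^{2-4\epsilon}$ for small $\epsilon$. By Lemma \ref{mult}, $G$ yields $\gg T^{2-5\epsilon}$ distinct values $d(\xi)$, all with $|d(\xi)|\le D$. By Lemma \ref{fam}, all but $O(1)$ of these twists have even analytic rank at least $2$. By \eqref{eq:pos}, each of them either has analytic rank less than $10$ or is counted by $\N_E(D;100)$. This proves the theorem with $C(100)=8$.

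For general $H$, only the kernel $K$ has to change. Put $z(s)=\sinh s/s$ and
\[
\mathcal S=\{s=\sigma+i\tau:\ |\sigma|\le1,\ |\tau|\ge H/2\}.
\]
We claim that the compact set $z(\mathcal S)\cup\{0\}$ misses the ray $[1,\infty)$. If $|\tau|\ge\pi/2>\cosh1$, or if $\sigma=0$, then $|z(s)|<1$. Otherwise
\[
|s|^2\,\Im z(s)=\sigma\tau\cosh\sigma\cos\tau\Big(\frac{\tan\tau}\tau-\frac{\tanh\sigma}\sigma\Big)\ne0.
\]
This proves the claim. By Runge's theorem there is a polynomial $P$ with $P(1)=1$ and $|P|\le1/5$ on $z(\mathcal S)$. By symmetry we may take $P$ real.

Choose $0<c<1$ so small that $K_0=1-c\,(1-P\circ z)^2$ is nonnegative on the imaginary axis. On $\mathcal S$ we have $|K_0|\le1-c+c(\frac25+\frac1{25})\le1-c/2$. Now take $K=K_0^{\lceil2\ell/c\rceil}$. This kernel satisfies \eqref{K0}, and $|K|\le e^{-\ell}$ on $\mathcal S$. For some $B=B(H)$, it is bounded by $e^{B\ell}$ on $|\Re s|\le1$ and is the transform of an even real measure supported in $[-B\ell,B\ell]$. We use this measure in place of the law of $Z$ in the definition of $h$, and we put
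\[
X=e^{(B+1)\ell},\qquad\theta=\frac{\min(0.99,H)}{B+1}.
\]

The proofs of Lemma \ref{test}(a), (b), (d) use only \eqref{K0} and $\log X\ll\ell$. Part (c) now holds for $|\Im s|\ge H$. Indeed, splitting the integral at $|y|=H/2$, the two ranges contribute
\[
\ll\ell e^{-\ell/2}|s|^{-2}\quad\text{and}\quad\ll\ell e^{(B+1/2)\ell}D^{-\pi H/4}|s|^{-2}\ll e^{-\ell}|s|^{-2}.
\]
Hence Proposition \ref{ef} holds with $\mathcal R(D;H)$, and Lemma \ref{mean} is unchanged. As $X\le T^{0.99}$, we get $\avg_T\Omega\le(9/\theta+3/2)\Phi(0)$. The argument above, with $9/\theta+2$ in place of $9.9$, proves the theorem with $C(H)=9/\theta+3$.
\end{proof}

\section{Proof of the main result}

\subsection{Setup}

We prove Theorems \ref{main} and \ref{odd} together, using families (I), (II) and (III). In case (III) put $\alpha=1/4$. In all cases we may assume $\alpha\ge0$, and we have
\[
\kappa:=(n-1)\alpha<1,\qquad n\alpha<4/3.
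\]
Fix $0<\epsilon<\min(10^{-4},(1-\kappa)/2)$. We use the kernel of \S\ref{sec:ef}, with
\[
\theta=1.88,\qquad D=C_F(Te^{m/18})^n.
\]
Then $X^{1/2}\ll T^{0.967}$ and $e^{|Z|}\le e^{m/18}\ll T^{0.053}$. The new feature is that the scale is random: we average by
\[
\langle R\rangle=\Ex\,\avg_{Te^Z}R.
\]
Every $\xi$ that occurs in this average has $|d(\xi)|\le D$.

Let $F(\xi)\ne0$. We call $\xi$ \emph{exceptional} if $L(E_\xi,s)$ has a zero in $\mathcal R(D;100)$. We call it \emph{bad} if $L(E_\xi,s)$ has a zero with $\Re s\ge1+\epsilon$ and $|\Im s|\le100$. Such a zero lies in $\mathcal R(D';100)$ once $D'\ge e^{1/\epsilon}$. So, by hypothesis,
\begin{equation}\label{eq:badcount}
\#\{d(\xi):\ \xi\text{ bad},\ |\xi|\le Y\}\ll Y^{n\alpha}\qquad(Y\ge1).
\end{equation}

\subsection{Key estimates}

\begin{lem}\label{good}
Let $|\xi|\le T^2$ and $F(\xi)\ne0$. For all real $t$ we have $U_1(\xi,t)\ll\min(X^{1/2},e^{\ell/2}K(1))$. If $\xi$ is not bad and $|t|\le49.5$, then $U_1(\xi,t)\ll T^{5\epsilon}$.
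\end{lem}

\begin{proof}
We have $0\le h(x)\le\Ex\,\mathbf 1_{x\le\ell+Z}$. The bounds of Hasse and Chebyshev then give $U_1\ll\Ex\,e^{(\ell+Z)/2}$, which proves the first claim.

For the second, Mellin inversion and \eqref{divisors} give
\[
U_1(\xi,t)=\frac1{2\pi i}\int_{\Re s=\frac12+\frac1\ell}\frac{L'}L(E_\xi,1-it+s)\,\Phi(s)\,ds+O(\ell).
\]
On this line $L'/L\ll\ell$. Replace the segment $|\Im s|\le50$ by the other three sides of the rectangle whose left side lies on $\Re s=2\epsilon$. Throughout the rectangle, $1-it+s$ has real part at least $1+2\epsilon$ and imaginary part of modulus at most $99.5$. It is therefore at distance at least $\epsilon$ from every zero. So no pole is crossed, and $L'/L\ll\ell$ on the new path by \cite[Proposition 5.7]{ik}.

On the left side $\Phi(s)\ll\ell X^{2\epsilon}\le\ell T^{4\epsilon}$. The rest of the path contributes $O(1)$ by Lemma \ref{test}(c).
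\end{proof}

\begin{lem}\label{bad}
For $1\le Y\le T^2$ and all real $t$,
\[
\sum_{\substack{\xi\text{ bad}\\|\xi|\le Y}}|U_1(\xi,t)|\ll T^\epsilon\big(Y^{1+\kappa}+YX^{1/2}\big).
\]
\end{lem}

\begin{proof}
In this proof, $\lesssim$ hides arbitrarily small powers of $T$. It suffices to treat the $\xi$ whose underlying primitive vector has norm in $(V/2,V]$, where $1\le V\le Y$. These give $\ll V^{n\alpha}$ values of $d(\xi)$, by \eqref{eq:badcount}. Each value occurs $\lesssim Y/V$ times, by Lemma \ref{mult}.

In case (III) we have $n\alpha=1$, so the trivial bound of Lemma \ref{good} gives $\lesssim YX^{1/2}$.

In cases (I) and (II), \eqref{divisors} gives $U_1(\xi,t)=-A(d(\xi))+O(\sqrt\ell)$, where
\[
A(d)=\sum_{p\nmid q}\frac{a_p(E)\chi_d(p)\log p}{p^{1-it}}h(\log p).
\]
We have $A(d)^{n/2}=\sum_{k\le X^{n/2}}c_k\chi_d(k)$, with coefficients $c_k\lesssim k^{-1/2}$ independent of $d$. Theorem \ref{hbls} gives
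\[
\sum_{\substack{d\text{ squarefree}\\|d|\le C_FV^n}}\big(\ell+|A(d)|\big)^n\lesssim V^n+X^{n/2}.
\]
By H\"older's inequality, the sum to be estimated is
\[
\lesssim\frac YV\,(V^{n\alpha})^{1-1/n}(V+X^{1/2})=YV^\kappa+YX^{1/2}V^{\kappa-1}\le Y^{1+\kappa}+YX^{1/2}.\qedhere
\]
\end{proof}

We can now estimate the dual sum. For a fixed scale $Y$, it involves $U_1(\eta^\perp,t)$ for all real $t$, and hence zeros of every height. Averaging over the scale suppresses the large values of $t$.

\begin{prop}\label{dual}
We have $\Ex\,\mathcal D(Te^Z)=o(1)$.
\end{prop}

\begin{proof}
For $p\le X$ we have $Te^Z/p\gg T^{1-19\theta/18}\ge T^{-0.985}$. So the terms with $|\eta|>T^{0.99}$ are negligible, by the decay of $\widehat W$. The terms with $F(\eta^\perp)=0$ vanish. For the remaining $\eta$, put
\[
G_\eta(y)=\frac1y\,\Ex\,\widehat W\Big(\frac{Te^Z\eta}{qy}\Big),\qquad M_\eta(t)=\int_0^\infty G_\eta(y)y^{-it}\frac{dy}y.
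\]
The substitution $x=Te^Z|\eta|/(qy)$ gives
\[
M_\eta(t)=\Big(\frac q{T|\eta|}\Big)^{1+it}K(-1-it)\int_0^\infty x^{it}\,\widehat W\Big(\frac{x\eta}{|\eta|}\Big)dx.
\]
Two integrations by parts show that the last integral is $O((1+t^2)^{-1})$, uniformly in $\eta$. Inserting $G_\eta(p)=\frac1{2\pi}\int M_\eta(t)p^{it}dt$, we obtain
\begin{equation}\label{eq:dual}
\Ex\,\mathcal D(Te^Z)\ll o(1)+\frac1T\int_\R\frac{|K(-1-it)|}{1+t^2}\sum_{0<|\eta|\le T^{0.99}}\frac{|U_1(\eta^\perp,t)|}{|\eta|}\,dt.
\end{equation}

For $|t|>49.5$, the bounds \eqref{K2}, \eqref{K3} and Lemma \ref{good} give $K(-1-it)U_1(\eta^\perp,t)\ll1$. This range therefore contributes $O(T^{-0.01})$.

For $|t|\le49.5$, Lemmas \ref{good} and \ref{bad} give
\[
\sum_{0<|\eta|\le Y}|U_1(\eta^\perp,t)|\ll T^{5\epsilon}(Y^2+YX^{1/2})\qquad(1\le Y\le T).
\]
Summing dyadically, the inner sum in \eqref{eq:dual} is $O(T^{0.99+6\epsilon})$. By \eqref{K1}, this range contributes $O(T^{-0.009+6\epsilon})=o(1)$.
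\end{proof}

Finally, the twists for which \eqref{eq:pos} may fail can be removed from the average.

\begin{lem}\label{exc}
Let $\mathbf 1_{\mathrm{exc}}$ be the indicator of the exceptional vectors. Then $\langle(1+|\Omega|)\mathbf 1_{\mathrm{exc}}\rangle=o(1)$.
\end{lem}

\begin{proof}
By hypothesis and Lemma \ref{mult}, there are $\ll D^\alpha T^\epsilon\ll T^{1.41}$ primitive exceptional vectors of norm at most $Te^{m/18}$. By Lemma \ref{dir} and \eqref{K1},
\[
\langle\mathbf 1_{\mathrm{exc}}\rangle\ll T^{0.705}\,\Ex\,(Te^Z)^{-1}\ll T^{-1/4}.
\]
Recall that $\Omega(\xi)\ll\ell+|U_1(\xi,0)|$. We apply Lemma \ref{good} to the vectors that are not bad and Lemma \ref{bad} to the others. This gives
\begin{align*}
\langle(1+|\Omega|)\mathbf 1_{\mathrm{exc}}\rangle&\ll T^{5\epsilon-1/4}+T^\epsilon\,\Ex\Big((Te^Z)^{\kappa-1}+\frac{X^{1/2}}{Te^Z}\Big)\\
&\ll T^{5\epsilon-1/4}+T^{\epsilon-0.9(1-\kappa)}+T^{\epsilon-0.03}=o(1).\qedhere
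\end{align*}
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{odd}}

Since $\Ex Z=0$, Lemma \ref{mean} and Proposition \ref{dual} give
\[
\langle\Omega\rangle\le2n\log T+\big(g+\tfrac12\big)\Phi(0)+o(\ell).
\]
We discard the exceptional vectors by Lemma \ref{exc} and apply \eqref{eq:pos} to the rest. Dividing by $\Phi(0)$ and using Lemma \ref{test}(a), we get
\[
\big\langle\ran(E_\xi)(1-\mathbf 1_{\mathrm{exc}})\big\rangle\le\frac{2n}{\theta\big(1-\frac{\theta^2}{12n^2}\big)}+g+\frac12+o(1).
\]
For $\theta=1.88$, the fraction is less than $4.34$ when $n=4$ and less than $6.44$ when $n=6$. So for large $T$ the right side is at most $n+g+0.94$.

Let $G$ be the set of $\xi\in I\cap\mathcal C$ with $\ran(E_\xi)<n+g+1$. As $\langle1-\mathbf 1_{\mathrm{exc}}\rangle=1+o(1)$, it follows that
\[
\langle\mathbf 1_G\rangle\ge\frac{0.06}{n+g+1}-o(1).
\]
By Chebyshev's inequality, $|Z|\le\ell^{2/3}$ with probability $1-o(1)$. Hence there is $Y=T^{1+o(1)}$ with $\avg_Y\mathbf 1_G\gg1$, and $G$ contains $\gg Y^2$ vectors of norm at most $Y$.

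By Lemma \ref{dir} these vectors lie in $\gg Y^2$ directions. By Lemma \ref{mult} they give $\gg Y^{2-\epsilon}$ distinct values $d(\xi)$, all of absolute value at most $C_FY^n$. By Lemma \ref{fam}, and since $n$ is even, all but $O(1)$ of the corresponding curves satisfy
\[
\ran(E_\xi)\in\{g+1,\ g+3,\ \dots,\ n+g-1\}.
\]
This set is $\{2,4\}$ for family (I), $\{3,5,7\}$ for family (II), and $\{3,5\}$ for family (III).

Given a large $D_0$, take $T=D_0^{1/n-\epsilon}$. We obtain $\gg D_0^{2/n-3\epsilon}$ such parameters $d$ with $|d|\le D_0$. As $\epsilon$ may be taken arbitrarily small, both theorems follow. \qed

\end{document}
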